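\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{mathptmx}

\newcommand{\mm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\gin}{gin}
\DeclareMathOperator{\adeg}{adeg}
\DeclareMathOperator{\hdeg}{hdeg}
\DeclareMathOperator{\sdeg}{sdeg}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{cor}[thm]{\bf Corollary}
\newtheorem{prop}[thm]{\bf Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{\bf Definition}
\newtheorem{rem}[thm]{\bf Remark}

\title{Degree functions and hyperplane sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nagel and R\"omer showed that the degree, the arithmetic degree, the smallest extended degree, and the homological degree of a graded module increase in this order. We give a short proof that starts from the definitions. One exact sequence yields a lower and an upper bound for the smallest extended degree in the same induction. The argument needs neither generic initial modules nor Vasconcelos' theorem that the homological degree is an extended degree.
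\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $M$ be a finitely generated graded module of dimension $d$ over a polynomial ring $S$ in $n$ variables. The degree of $M$ sees only the components of top dimension, and several finer invariants are in use. The {\em arithmetic degree} $\adeg M$ of Bayer and Mumford \cite{BM} counts all associated primes with multiplicities. Gunston's {\em smallest extended degree} $\sdeg M$ \cite{G} adds up the lengths of the finite length submodules that appear as $M$ is cut down by general hyperplanes (cf.\ Section \ref{sec-functions}). Vasconcelos' {\em homological degree} \cite{V1} is built from the modules $K^i(M)=\Ext_S^{n-i}(M,S)$ by the recursion
$$
\hdeg M=\deg M+\sum_{i=0}^{d-1}\binom{d-1}{i}\hdeg K^i(M).
$$
The comparison theorem of Nagel and R\"omer \cite[Theorem 5.1]{NR}, which refines \cite[Proposition 9.4.2]{V2}, states that
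$$
\deg M\leq\adeg M\leq\sdeg M\leq\hdeg M.
$$
The purpose of this note is to give a simpler proof of the whole chain.

In \cite{NR} the middle inequality is obtained by writing $M=F/U$ with $F$ free and passing to the generic initial module $\gin(U)$. This uses Sbarra's estimates for local cohomology \cite{S}, the invariance of $\sdeg$ under this passage, the structure of modules of Borel type, and formulas for sequentially Cohen-Macaulay modules. The last inequality is taken from Vasconcelos' theorem that $\hdeg$ is an extended degree and from the minimality of $\sdeg$ among such functions (cf.\ \cite[Lemma 4.2]{N}).

The shortest earlier route that we know avoids $\gin(U)$. The middle inequality follows by induction from the known estimate $\adeg M\leq\adeg M/yM$ for a regular linear form $y$ (cf.\ \cite{MV} and \cite[Section 2]{NR}; extended degrees are also compared with $\adeg$ in \cite{V3}). The last inequality still rests on Vasconcelos' theorem, which is the hardest step. Its proof, recently written out in \cite[Lemmas 2.1 and 2.2]{TT}, has to control the homological degree of the modules $K^i(M/yM)$. For this one applies the functors $K^j$ a second time, to an inclusion of finite colength, and examines $K^0$ and $K^1$ separately.

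We bypass this step by never estimating the homological degree of a hyperplane section. Instead, we prove in Section \ref{sec-bounds} that
$$
\adeg M\leq\sdeg M\leq\deg M+\sum_{i=0}^{d-1}\binom{d-1}{i}\sdeg K^i(M).
$$
With $\sdeg$ on the right-hand side, all that is needed about the modules $K^i(M/yM)$ follows in a few lines from the rules defining $\sdeg$, without iterated Ext modules. Both inequalities then come from the same exact sequence in a single induction. The homological degree enters only at the very end, through its definition.

We have not found this upper bound in the literature, but the tools are not new. The exact sequence and its combination with Pascal's rule are taken from Vasconcelos' argument in \cite{V1}; they also appear in the treatment of Buchsbaum modules in \cite[Section 4]{NR}. Our proof of the lower bound follows the hyperplane induction mentioned above.

In Section \ref{sec-seqCM} we show that the formula for sequentially Cohen-Macaulay modules and the estimate for $\gin(U)$, which are ingredients of the proof in \cite{NR}, now become consequences. The separate results of \cite{NR} on lexicographic submodules are not discussed here.

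\section{Degree functions}\label{sec-functions}

In this section we fix notation and recall the definitions. For local duality and Hilbert series we refer to \cite[Section 3.5 and Chapter 4]{BH}.

Let $S=k[x_1,\dots,x_n]$ be standard graded over an infinite field $k$, and let $\mm=(x_1,\dots,x_n)$. All modules are finitely generated and graded. We omit degree shifts, since they affect none of our invariants. Length is denoted by $l$, and the zero module is counted among the modules of dimension zero.

A statement holds for {\em general} $y\in S_1$ if it holds on a non-empty Zariski open subset of $S_1$. Finitely many such conditions can be imposed at once. For any module $N$, a general $y$ is regular on $N/H^0_\mm(N)$, and so $0:_Ny\subset H^0_\mm(N)$.

Let $H_N(t)$ be the Hilbert series of $N$. If $\dim N\leq i$, we write $\deg_iN$ for the value of $(1-t)^iH_N(t)$ at $t=1$. This is $\deg N$ if $\dim N=i$ and zero otherwise. In particular, $\deg_0N=l(N)$, and $\deg_i$ does not increase on passing to a submodule. For $y\in S_1$ we have $H_{N/yN}(t)=(1-t)H_N(t)+tH_{0:_Ny}(t)$. Hence, if $\dim N\leq i+1$ and $0:_Ny$ has finite length, then $\dim N/yN\leq i$ and
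\begin{equation}\label{eq-section}
\deg_iN/yN=\deg_{i+1}N+\deg_i(0:_Ny).
\end{equation}

The modules $K^i(M)=\Ext^{n-i}_S(M,S)$ vanish unless $0\leq i\leq\dim M$, and they satisfy $\dim K^i(M)\leq i$. Thus the recursion for $\hdeg$ in the introduction terminates; in dimension zero it reads $\hdeg M=l(M)$. For $L=H^0_\mm(M)$, local duality and the long exact Ext sequence give
\begin{equation}\label{eq-depth}
l(K^0(M))=l(L),\quad K^0(M/L)=0,\quad K^i(M/L)\cong K^i(M)\ \text{ for } i\geq1.
\end{equation}

The arithmetic degree is
$$
\adeg M=\sum_{\fp\in\Ass M}l\bigl(H^0_{\fp S_\fp}(M_\fp)\bigr)\cdot\deg S/\fp .
$$
If $\dim S/\fp=i$, then $H^0_{\fp S_\fp}(M_\fp)$ and $K^i(M)_\fp$ have the same length, by local duality over $S_\fp$. So the associativity formula for the degree turns the definition into
\begin{equation}\label{eq-adeg}
\adeg M=\sum_{i\geq0}\deg_iK^i(M).
\end{equation}
This formula is well known (cf.\ \cite[Proposition 9.1.2]{V2} and \cite{CD}).

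Finally, we define $\sdeg$ as in \cite[Theorem 2.1]{NR}. It is the function called bdeg in \cite[Definition 3.1.3]{G}.

\begin{defn}\label{def-sdeg}
The {\em smallest extended degree} is the numerical function on modules determined by $\sdeg 0=0$ and the following rules:
\begin{enumerate}
\item[(i)] $\sdeg M=\sdeg M/H^0_\mm(M)+l(H^0_\mm(M))$.
\item[(ii)] If $H^0_\mm(M)=0$, then $\sdeg M=\sdeg M/yM$ for general $y\in S_1$.
\end{enumerate}
\end{defn}

The rules express $\sdeg M$ as a finite sum of lengths. In particular, $\sdeg M\geq0$, and $\sdeg M=l(M)$ if $\dim M=0$. Nothing about $\sdeg$ beyond this definition is assumed in the next section.

\section{Bounds for degree functions}\label{sec-bounds}

Our goal is the following result of Nagel and R\"omer.

\begin{thm}\label{thm-main}
Every finitely generated graded $S$-module $M$ satisfies
$$
\deg M\leq\adeg M\leq\sdeg M\leq\hdeg M.
$$
\end{thm}

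We begin with three consequences of Definition \ref{def-sdeg}. Properties of this kind go back to Gunston \cite[Chapter 3]{G}, and (c) is the counterpart for $\sdeg$ of \cite[Proposition 2.14]{V1}.

\begin{lem}\label{lem-rules}
Let $N$ be a module.
\begin{enumerate}
\item[(a)] If $L\subset N$ has finite length, then $\sdeg N=\sdeg N/L+l(L)$.
\item[(b)] For general $y\in S_1$, both $l(0:_Ny)$ and $\sdeg N/yN$ are at most $\sdeg N$.
\item[(c)] If $A\subset N$ has finite colength, then $\sdeg N\leq\sdeg A+l(N/A)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from rule (i) because $H^0_\mm(N/L)=H^0_\mm(N)/L$. For the other parts put $L=H^0_\mm(N)$ and $\overline N=N/L$.

(b) Since $0:_Ny\subset L$, its length is at most $\sdeg N$. The kernel of the surjection $N/yN\to\overline N/y\overline N$ is a quotient of $L$. So (a) and the two rules give
$$
\sdeg N/yN\leq\sdeg\overline N/y\overline N+l(L)=\sdeg N.
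$$

(c) We use induction on $\dim N$, the case of dimension zero being clear. Replacing $A\subset N$ by $A/(A\cap L)\subset\overline N$ lowers both sides by $l(L)$, so we may assume $L=0$. Let $y$ be general and let $A'$ be the image of $A$ in $N/yN$. Its colength is at most $l(N/A)$. Moreover, $A'$ is the quotient of $A/yA$ by a submodule of $yN/yA$, which has finite length. Hence the induction hypothesis, (a), and rule (ii) give
\begin{align*}
\sdeg N=\sdeg N/yN&\leq\sdeg A'+l(N/A)\\
&\leq\sdeg A/yA+l(N/A)=\sdeg A+l(N/A).\qedhere
\end{align*}
\end{proof}

For a module $M$ of dimension $d$ we set
$$
b(M)=\deg M+\sum_{i=0}^{d-1}\binom{d-1}{i}\sdeg K^i(M).
$$
The idea is that the interval from $\adeg M$ to $b(M)$ can only shrink under a general hyperplane section, and that it is a single point in dimension zero.

\begin{prop}\label{prop-bounds}
Every module $M$ satisfies $\adeg M\leq\sdeg M\leq b(M)$.
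\end{prop}

\begin{proof}
We use induction on $d=\dim M$. If $d=0$, all three numbers equal $l(M)$. Let $d>0$. By \eqref{eq-depth}, \eqref{eq-adeg}, and rule (i), factoring out $H^0_\mm(M)$ lowers each of the three numbers by $l(H^0_\mm(M))$. So we may assume $H^0_\mm(M)=0$.

Write $K^i=K^i(M)$, so that $K^0=0$. Let $y\in S_1$ be general for $M,K^1,\dots,K^d$, and put $M'=M/yM$. Then $\dim M'=d-1$, $\deg M'=\deg M$, and $\sdeg M'=\sdeg M$. The long exact Ext sequence of $0\to M\overset{y}{\to}M\to M'\to0$ gives, for $i\geq0$, exact sequences
\begin{equation}\label{eq-key}
0\to K^{i+1}/yK^{i+1}\to K^i(M')\to 0:_{K^i}y\to0.
\end{equation}
We read off two estimates. By \eqref{eq-section} and the injection in \eqref{eq-key},
\begin{equation}\label{eq-lower}
\deg_iK^i(M')\geq\deg_iK^{i+1}/yK^{i+1}\geq\deg_{i+1}K^{i+1}.
\end{equation}
By parts (c) and (b) of Lemma \ref{lem-rules},
\begin{equation}\label{eq-upper}
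\sdeg K^i(M')\leq\sdeg K^{i+1}/yK^{i+1}+l(0:_{K^i}y)\leq\sdeg K^{i+1}+\sdeg K^i.
\end{equation}
Summing \eqref{eq-lower} over $i$ gives $\adeg M'\geq\adeg M$. If $d\geq2$, then \eqref{eq-upper} and Pascal's rule give
$$
b(M')\leq\deg M+\sum_{i=0}^{d-2}\binom{d-2}{i}\bigl(\sdeg K^{i+1}+\sdeg K^i\bigr)=b(M).
$$
If $d=1$, then $b(M')=\deg M=b(M)$. Now the induction hypothesis yields
\begin{equation}\label{eq-chain}
\adeg M\leq\adeg M'\leq\sdeg M'\leq b(M')\leq b(M),
\end{equation}
and the term in the middle is $\sdeg M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
In the sum defining $\adeg M$, the primes of dimension $d=\dim M$ contribute $\deg M$. This is the first inequality. The second is part of Proposition \ref{prop-bounds}. For the third we use induction on $d$. Since $\dim K^i(M)\leq i$, we have $\sdeg K^i(M)\leq\hdeg K^i(M)$ for $0\leq i<d$. Therefore $\sdeg M\leq b(M)\leq\hdeg M$.
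\end{proof}

\section{Sequentially Cohen-Macaulay modules}\label{sec-seqCM}

The proof of Theorem \ref{thm-main} is complete. We add that the sequence \eqref{eq-key} also shows when the middle inequality is an equality. Recall that $M$ is sequentially Cohen-Macaulay if and only if each $K^i(M)$ is zero or Cohen-Macaulay of dimension $i$ (cf.\ \cite[Section 1]{HS}). In the following statement, the formula for such modules is due to Nagel and R\"omer \cite[Section 3]{NR}. The converse is equivalent to the main theorem of Caviglia and De Stefani \cite{CD} (cf.\ Remark \ref{rem-gin}).

\begin{cor}\label{cor-seqCM}
We have $\adeg M=\sdeg M$ if and only if $M$ is sequentially Cohen-Macaulay. In this case $\sdeg M=\sum_i\deg K^i(M)$.
\end{cor}

\begin{proof}
The formula follows from the equivalence and \eqref{eq-adeg}. Both conditions hold in dimension zero, and neither is affected by factoring out $H^0_\mm(M)$. So we may use induction in the setting of the proof of Proposition \ref{prop-bounds}.

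If $y$ is regular on every $K^i$, then $K^i(M')\cong K^{i+1}/yK^{i+1}$ for all $i\geq0$. Hence $\adeg M'=\adeg M$, and $M$ is sequentially Cohen-Macaulay exactly when $M'$ is. The equivalence for $M$ then follows from that for $M'$. It remains to see that each of the two conditions forces this regularity.

If $M$ is sequentially Cohen-Macaulay, then $H^0_\mm(K^i)=0$ for all $i$, and we are done. Suppose that $\adeg M=\sdeg M$. By \eqref{eq-chain} we have $\adeg M=\adeg M'=\sdeg M'$. Thus equality holds in \eqref{eq-lower}, and $M'$ is sequentially Cohen-Macaulay by induction. The equality for $i=0$ and \eqref{eq-section} give $0:_{K^1}y=0$. For $i\geq1$ put $L=H^0_\mm(K^{i+1})$. As $y$ is regular on $K^{i+1}/L$, the module $L/yL$ embeds into $K^{i+1}/yK^{i+1}$, and hence into $H^0_\mm(K^i(M'))=0$. So $L=0$ by Nakayama's lemma, and $y$ is regular on $K^{i+1}$.
\end{proof}

\begin{rem}\label{rem-gin}
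Let $U$ be a graded submodule of a free module $F$, and let $\gin(U)$ be its generic initial module for the reverse lexicographic order. It is known that $\sdeg F/U=\sdeg F/\gin(U)$ (cf.\ \cite{G} and \cite[Section 4]{N}), and that $F/\gin(U)$ is sequentially Cohen-Macaulay \cite[Lemma 3.4]{NR}. Hence Theorem \ref{thm-main} and Corollary \ref{cor-seqCM} give
$$
\adeg F/U\leq\sdeg F/U=\adeg F/\gin(U),
$$
with equality exactly when $F/U$ is sequentially Cohen-Macaulay. The inequality is \cite[Lemma 5.2]{NR}, and the criterion for equality is the theorem of \cite{CD}.
\end{rem}

\end{document}
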